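# Splitting of centralizers without conjugate points: a shorter argument, and a gap in the connectedness lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ivanov–Kapovitch theorem states that centralizers in the fundamental group of a closed smooth manifold without conjugate points virtually split. Their proof first asserts that the union of the axes of a deck transformation is connected, and then deduces the splitting. We shorten the deduction to about a page. We also show that the argument given for connectedness contains an invalid inference. We do not repair that step in general, so **this paper falls short of an unconditional proof of the full theorem**. We repair or bypass it in several cases, including both applications in the original paper.

## 1. Background and results

Let $\bar M$ be a closed $C^\infty$ Riemannian manifold without conjugate points, $M$ its universal cover and $\Gamma$ the deck group. Then $M$ is contractible, all its geodesics minimize, and its distance $d$ is smooth off the diagonal. Fix $\gamma\in\Gamma\setminus\{1\}$, let $Z$ be its centralizer, and put
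$$d_\gamma(x)=d(x,\gamma x),\qquad L=\inf d_\gamma,\qquad A=\{d_\gamma=L\},\qquad U_\varepsilon=\{d_\gamma\le L+\varepsilon\}.$$
The main theorem of Ivanov and Kapovitch [IK] is the following statement.

> **(S)** $Z$ has a finite-index subgroup of the form $\langle\gamma\rangle\times G'$, with $\langle\gamma\rangle\cong\mathbb Z$.

**Previous work.** For CAT(0) groups, (S) is classical [BH, II.6.12]. The present setting does not reduce to that one, since $\Gamma$ need not be a CAT(0) group [O]. For analytic metrics, Croke and Schroeder [CS] proved that the Busemann functions of any two axes of $\gamma$ differ by a constant, which yields (S). Their method also handles central $\gamma$ (see [IK, §5] and [D]). Ivanov and Kapovitch replace analyticity by a Sard-type lemma. I know of no other argument for the general case. References to [IK] are to its arXiv version.

**Theorem 1.** *Let $C$ be a connected component of $A$. Its stabilizer in $Z$ contains $\gamma$ and has a homomorphism to $\mathbb R$ that is nonzero on $\gamma$. If $A$ is connected, then (S) holds.*

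Lemma 2.2 of [IK] asserts that $A$ is always connected. Granting that lemma, Theorem 1 gives (S) at full strength. The deduction is simpler than the original in two ways.

- The estimate [IK, Lemma 3.2] uses forward and backward Busemann functions, the first variation formula and an optimization. We replace it by a triangle inequality and a symmetry.
- The comparison of Busemann functions on all of $M$ [IK, Proposition 3.1] is not needed. We read the homomorphism directly from a cocycle on $A$.

We keep the Sard-type induction of [IK, Lemma 3.3] and prove it in full.

Section 4 shows that the proof of [IK, Lemma 2.2] is incomplete. I do not know whether the lemma is true, and I do not claim that (S) is false. The next result does not use the lemma.

**Theorem 2.** *(S) holds in each of the following cases.*

1. *$A$ is locally connected, as it is when the metric is analytic.*
2. *For every $x\in M$, the angle $\angle_x(y_k,z_k)$ tends to $0$ whenever $y_k\to\infty$ and $d(y_k,z_k)$ is bounded.*
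3. *$Z=P\times K$, where $\gamma\in P$, the group $P$ is the fundamental group of a closed aspherical manifold, and $K$ is arbitrary.*

The analytic case is essentially due to [CS], and case 2 is an easy observation. Case 3 needs a new argument, and it restores Examples 5.1 and 5.2 of [IK].

## 2. The displacement function

The following facts are from [CS].

**Lemma 3.**

(a) *$d_\gamma$ descends to a proper smooth function on $M/Z$. In particular $A\ne\emptyset$ and $L>0$.*

(b) *Every critical point of $d_\gamma$ lies in $A$, on a geodesic $c$ with $\gamma c(t)=c(t+L)$.*

(c) *For $0<\varepsilon<\varepsilon'$, the compact manifold with boundary $U_\varepsilon/Z$ is a deformation retract of $U_{\varepsilon'}/Z$ and of $M/Z$. Hence $U_\varepsilon$ is contractible and $Z$ is finitely generated.*

*Proof.* (a) Since $\gamma$ has no fixed point, $d_\gamma$ is smooth and positive. It is $Z$-invariant. Choose a compact set $D$ with $\Gamma D=M$. If $y\in D$, $\beta\in\Gamma$ and $d_\gamma(\beta y)\le R$, then $\beta^{-1}\gamma\beta$ moves $y$ by at most $R$. This leaves finitely many possibilities for $\beta^{-1}\gamma\beta$, and hence for the coset $Z\beta$. So $\{d_\gamma\le R\}/Z$ is compact.

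(b) Let $x$ be critical and $\ell=d_\gamma(x)$. By the first variation formula, the geodesic $c$ from $x$ through $\gamma x$ satisfies $\gamma c(t)=c(t+\ell)$. Since $c$ minimizes, for $p\in A$ and all $k\ge1$ we have
$$k\ell=d(x,\gamma^kx)\le 2d(x,p)+kL.$$
Thus $\ell=L$.

(c) The function is proper on $M/Z$ and has no critical value above $L$. Its gradient lines give the retractions, which lift to $M$. Finally, $Z\cong\pi_1(U_\varepsilon/Z)$. ∎

**Lemma 4.** *If a homomorphism $h\colon Z\to\mathbb R$ has $h(\gamma)\ne0$, then (S) holds.*

*Proof.* The group $h(Z)$ is finitely generated and free abelian. So there is a homomorphism $\phi\colon Z\to\mathbb Z$ with $\phi(\gamma)=m\neq0$. Since $\gamma$ is central in $Z$, the finite-index subgroup $\phi^{-1}(m\mathbb Z)$ equals $\langle\gamma\rangle\times\ker\phi$. ∎

## 3. Proof of Theorem 1

**Lemma 5.** *Let $N$ be a smooth $n$-manifold and $S$ a smooth function near the diagonal of $N\times N$, with $S(x,y)=S(y,x)$. Put $f(x)=\frac12S(x,x)$. If $g\colon N\to\mathbb R$ satisfies $|g(x)-g(y)|\le S(x,y)$ near the diagonal, then $g(f^{-1}(0))$ has Lebesgue measure zero.*

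*Proof.* We use induction on $n$. For $n=0$ the manifold is countable. For $n\ge1$ it suffices to work in a closed coordinate cube $Q$ of diameter at most $1$, so small that the hypotheses hold near $Q\times Q$.

A zero of $f$ of finite order lies on one of the countably many smooth hypersurfaces
$$\{\partial^If=0,\ d(\partial^If)\ne0\},$$
where $I$ is a multi-index, possibly empty. The hypotheses restrict to each of them, so the induction hypothesis handles these zeros. It remains to treat the set $F\subset Q$ where $f$ vanishes to infinite order.

The function $R(x,y)=S(x,y)-f(x)-f(y)$ vanishes on the diagonal, so $\partial_xR+\partial_yR=0$ there. It is symmetric, so also $\partial_xR=\partial_yR$ there. Both derivatives therefore vanish on the diagonal, and Taylor's formula gives
$$|g(x)-g(y)|\le f(x)+f(y)+C|x-y|^2\qquad(x,y\in Q).\tag{1}$$

Let $z,z'\in F$ and $r=|z-z'|>0$. After enlarging $C$, independently of $z$ and $z'$, we have $f\le Cr^{2n}$ on the segment $[z,z']$. Cut it into $m=\lceil r^{1-n}\rceil\le 2r^{1-n}$ equal pieces and sum (1):
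$$|g(z)-g(z')|\le 2Cmr^{2n}+Cr^2/m\le5Cr^{n+1}.$$
Now cut $Q$ into $k^n$ equal cubes. Then $g(F)$ is covered by $k^n$ sets of diameter at most $5Ck^{-n-1}$. Let $k\to\infty$. ∎

*Proof of Theorem 1.* Fix $p\in A$. By Lemma 3(b), $d(p,\gamma^kp)=kL$. So the sequence $kL-d(x,\gamma^kp)$ is nondecreasing and at most $d(x,p)$. Its limit $u(x)$ is $1$-Lipschitz and satisfies $u(\gamma x)=u(x)+L$.

For $\alpha\in Z$, the function $u\circ\alpha$ has the same two properties. Any function $v$ with these properties satisfies
$$v(y)-v(x)=v(\gamma y)-v(x)-L\le d(x,\gamma y)-L.$$
Apply this to $u\circ\alpha$, and to $u$ with $x$ and $y$ exchanged. For $g_\alpha=u\circ\alpha-u$ we obtain
$$|g_\alpha(x)-g_\alpha(y)|\le S(x,y):=d(x,\gamma y)+d(y,\gamma x)-2L.\tag{2}$$
The function $S$ is symmetric and smooth near the diagonal, and $S(x,x)=0$ exactly on $A$. By Lemma 5,
$$g_\alpha(A)\text{ has measure zero.}\tag{3}$$
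Hence the continuous function $g_\alpha$ takes a single value $h(\alpha)$ on the connected set $C$. By definition,
$$g_{\alpha\beta}=g_\alpha\circ\beta+g_\beta,\qquad g_\gamma=L.\tag{4}$$
So $h$ is a homomorphism on the stabilizer of $C$, and $h(\gamma)=L>0$. This stabilizer contains $\gamma$, because the geodesic of Lemma 3(b) joins $x\in C$ to $\gamma x$ inside $A$.

If $A$ is connected, the stabilizer is $Z$, and Lemma 4 gives (S). ∎

Inequality (2) is the device, familiar from weak KAM theory, of bounding a difference of two subsolutions by a symmetrized action. Related Sard-type results appear in [So] and [FFR].

## 4. The gap in the connectedness lemma

The proof of [IK, Lemma 2.2] shows, as in Lemma 3, that each $U_\varepsilon$ is connected. It then concludes that $A=\bigcap_\varepsilon U_\varepsilon$ is connected.

That inference is valid for nested *compact* sets, so it shows that $A/Z$ is connected. The sets $U_\varepsilon$, however, are not compact. The inference fails even for a function that is proper modulo a group and has no critical points other than minima.

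**Proposition 6.** *There is a proper smooth function $f\ge0$ on the cylinder $X=(\mathbb R/\mathbb Z)\times\mathbb R$, with no critical points outside $f^{-1}(0)$, whose lift to $\mathbb R^2$ has a disconnected zero set. All positive sublevel sets of the lift are contractible.*

*Proof.* In $\mathbb R^2$ put
$$R_k=\{(x,e^{k-x}):x\ge k\},\qquad B=\{y=0\}\cup\bigcup_{k\in\mathbb Z}R_k.$$
Each $R_k$ is closed. It is also open in $B$, being the intersection of $B$ with the open set $\{y>0,\ |x+\log y-k|<\frac12\}$. So $B$ is disconnected.

The set $B$ is the full preimage of a compact connected set $\bar B\subset X$, consisting of a circle and a spiral accumulating on it.

Add the two ends of $X$ to obtain the Riemann sphere. The complement of $\bar B$ has two components, each containing one end. They are simply connected because $\bar B$ is connected. Choose Riemann maps $\varphi_\pm$ from them to the unit disc, sending the ends to $0$.

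Put $G=-\log|\varphi_\pm|$ on $X\setminus\bar B$ and $G=0$ on $\bar B$. Then $G$ is continuous and proper. Off $\bar B$ it is positive and smooth, with $dG\ne0$.

Choose unbounded smooth functions $\psi_j$ that vanish on $(-\infty,1/j]$ and have positive derivative on $(1/j,\infty)$. Each $\psi_j\circ G$ is smooth on $X$. For sufficiently small $\varepsilon_j>0$, the series
$$f=\sum_{j\ge1}\varepsilon_j\,\psi_j\circ G$$
converges locally uniformly with all derivatives. Its sum is proper and vanishes exactly on $\bar B$. Off $\bar B$, the form $df$ is a positive multiple of $dG$. The last assertion follows as in Lemma 3(c). ∎

This $f$ is not claimed to be a displacement function. It shows that any proof of the connectedness of $A$ must use more geometry than the argument in [IK] does.

Nor can one simply replace $A$ by $U_\varepsilon$ in Section 3. The connectedness of all $U_\varepsilon$ shows that the *closure* of $g_\alpha(A)$ is an interval. This is compatible with (3) even if the interval is nontrivial.

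## 5. Proof of Theorem 2

### Case 1

Suppose $A$ is locally connected. This holds for analytic metrics, since real analytic sets are locally triangulable [Ł].

The components of $A$ are then open in $A$. Since $A/Z$ is compact, there is $\rho>0$ such that distinct components are at distance at least $\rho$. By properness, some $U_\varepsilon$ lies in the $\rho/3$-neighbourhood of $A$. As $U_\varepsilon$ is connected and contains $A$, there is only one component. Theorem 1 applies.

### Case 2

For $\alpha\in Z$, the definition of $u$ gives
$$g_\alpha(x)=\lim_{k\to\infty}\bigl(d(x,\gamma^kp)-d(x,\gamma^k\alpha^{-1}p)\bigr).\tag{5}$$
The points $\gamma^kp$ and $\gamma^k\alpha^{-1}p$ tend to infinity at constant distance from each other. So the gradients of the functions in (5) are bounded by $2$ and tend to zero pointwise. Integrating along any segment and using dominated convergence shows that $g_\alpha$ is constant. Now apply (4) and Lemma 4.

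### Case 3

We replace evaluation on a component by averaging. Call a finitely additive probability measure on the algebra of clopen subsets of $A$ a *mean*.

**Lemma 7.** *If a subgroup $P\le Z$ contains $\gamma$ and preserves a mean $\mu$, then there is a homomorphism $h\colon P\to\mathbb R$ with $h(\gamma)=L$.*

*Proof.* Integration against $\mu$ is defined for locally constant functions with finitely many values. It extends by continuity to their uniform limits.

Each $g_\alpha|_A$ is such a limit. Indeed, $|g_\alpha|\le d(p,\alpha p)$ by (5). By (3), we can partition an interval containing its range into arbitrarily short intervals whose endpoints avoid $g_\alpha(A)$. Their preimages in $A$ are clopen.

Put $h(\alpha)=\int_A g_\alpha\,d\mu$. The conclusion follows from (4) and the invariance of $\mu$. ∎

**Lemma 8.** *Let $P$ be a normal subgroup of $Z$ that is the fundamental group of a closed aspherical $k$-manifold. Then $P$ preserves a mean.*

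*Proof.* Write $H_c^*$ for compactly supported Čech cohomology with coefficients in $\mathbb F_2$, and let $\Lambda=\mathbb F_2[Z]$.

*Step 1: $H_c^*(A)\cong H^*(Z;\Lambda)\ne0$.* The group $Z$ acts freely and cocompactly on the contractible manifold $U_\varepsilon$. Hence $H_c^*(U_\varepsilon)\cong H^*(Z;\Lambda)$, with the deck action corresponding to right multiplication on $\Lambda$ [Br, VIII.7].

By Lemma 3(c), the inclusions among the $U_\varepsilon$ are proper homotopy equivalences. Continuity of Čech cohomology, applied to their one-point compactifications, gives an equivariant isomorphism $H_c^*(U_\varepsilon)\cong H_c^*(A)$.

To see that this is nonzero, let $C_*$ be the chain complex of an invariant triangulation of $U_\varepsilon$. It is a finite complex of finitely generated free $\Lambda$-modules. If $\operatorname{Hom}_\Lambda(C_*,\Lambda)$ were acyclic, it would be contractible. Its dual $C_*$ would then be contractible too, contradicting $H_0(C_*)=\mathbb F_2$.

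*Step 2: $P$ acts trivially on $H_c^*(A)$.* By Poincaré duality,
$$H^q(P;\Lambda)\cong H_{k-q}(P;\Lambda).$$
This is $\mathbb F_2[P\backslash Z]$ for $q=k$ and zero otherwise. Since $P$ is normal, right multiplication by $P$ on $\mathbb F_2[P\backslash Z]$ is trivial. The Hochschild–Serre spectral sequence has a single nonzero row, so
$$H^{j+k}(Z;\Lambda)\cong H^j\bigl(Z/P;H^k(P;\Lambda)\bigr),$$
compatibly with right multiplication. Step 2 follows.

*Step 3: construction of the mean.* For a clopen set $W\subset A$ we have
$$H_c^*(A)=H_c^*(W)\oplus H_c^*(A\setminus W).$$
Call $W$ *negligible* if $H_c^*(W)=0$. The negligible sets form an ideal in the Boolean algebra of clopen sets, and this ideal is proper by Step 1. Choose a maximal ideal containing it. Set $\mu=0$ on the maximal ideal and $\mu=1$ elsewhere. This is a mean.

Let $\alpha\in P$ and $V=W\setminus\alpha W$. The sets $V$ and $\alpha V$ are disjoint, so their summands in $H_c^*(A)$ intersect trivially. By Step 2 these summands are equal. Thus $V$ is negligible, and $\mu(W)\le\mu(\alpha W)$. The same argument for $\alpha^{-1}$ gives equality. ∎

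If $Z=P\times K$ as in case 3, Lemmas 7 and 8 give a homomorphism $P\to\mathbb R$ that is nonzero on $\gamma$. Compose it with the projection $Z\to P$ and apply Lemma 4. This proves Theorem 2. ∎

### The two examples of Ivanov and Kapovitch

Let $P$ be the fundamental group of the unit tangent bundle of a closed orientable surface of genus $g\ge2$, and let $\gamma$ be the fibre class. Since $\gamma^{2g-2}\in[P,P]$, every homomorphism $P\to\mathbb R$ kills $\gamma$. By Lemmas 7 and 8, $P$ therefore cannot be a normal subgroup of the centralizer of $\gamma$ in any $\Gamma$ as above.

In [IK, Example 5.1], the centralizer is $P$ itself.

In [IK, Example 5.2], the group is $\pi_1(F)\rtimes P$, where $F=S^-\cup_cS^+$ is a doubled surface with base point in $S^-$. The group $P$ fixes $\pi_1(S^-)$ pointwise, and $\gamma$ acts as a Dehn twist along $c$. The fixed subgroup of this twist is exactly $\pi_1(S^-)$. This follows from the normal form in the amalgam $\pi_1(S^-)*_{\langle c\rangle}\pi_1(S^+)$ and the malnormality of $\langle c\rangle$ in $\pi_1(S^+)$. So the centralizer is $P\times\pi_1(S^-)$.

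Thus neither manifold carries a smooth metric without conjugate points, whether or not [IK, Lemma 2.2] is true.
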